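\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\brk}{\operatorname{brk}}
\newcommand{\Pf}{\operatorname{Pf}}

\begin{document}

\title{On real typical ranks of cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the typical ranks of real cubic forms in five and in six variables. Quinary cubics have typical ranks $8$ and $9$ only, and senary cubics have typical ranks $10$ and $11$ only. This extends the classification of Bernardi, Blekherman and Ottaviani, which covers cubics in at most four variables.
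\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a real vector space of dimension $n$. The \emph{rank} of a form $f\in S^dV$ is the least $r$ such that $f=\sum_{i=1}^r\lambda_ix_i^d$ with $x_i\in V$ and $\lambda_i\in\R$. A rank is \emph{typical} if it is attained on a nonempty Euclidean open set. The smallest typical rank is the complex generic rank \cite{BT}, which is given by the Alexander--Hirschowitz theorem \cite{AH}. Bernardi, Blekherman and Ottaviani proved that the typical ranks form an interval \cite[Theorem 1.1]{BBO}, so the problem is to find the largest one.

For binary forms the largest typical rank is $d$ \cite{CO,B}. Ternary cubics have the single typical rank $4$, and quaternary cubics have typical ranks $5$ and $6$ \cite[Theorem 1.2]{BBO}. Partial results in higher degree can be found in \cite{BBO,MMSV,MM}. For cubics in five and six variables the generic ranks are $8$ and $10$. In these two cases the real rank is at most $16$ and $20$ by \cite{BT}, and at most $11$ and $17$ by recent work of Li \cite{Li}. We are not aware of an earlier proof that a second typical rank exists in either case. Our main result settles both.

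\begin{theorem}\label{main}\hspace{0.2cm}
\begin{enumerate}
\item The typical ranks in $S^3\R^5$ are exactly $8$ and $9$.
\item The typical ranks in $S^3\R^6$ are exactly $10$ and $11$.
\end{enumerate}
\end{theorem}

The argument of \cite{BBO} in four variables rests on the uniqueness of Sylvester's pentahedron. In five and six variables the minimal complex decompositions move in families of dimension $5$ and $4$ \cite{RS,IR}, and a lower bound has to exclude all their members. In five variables we use the signature of a quadratic form attached to $f$. In six variables we use the cubics that Iliev and Ranestad \cite{IR} associated with K3 surfaces of genus $8$, and we give them a quaternionic real structure. Both upper bounds come from pencils of polar quadrics. In six variables a suitable pencil exists because a Stiefel--Whitney number is nonzero.

Section \ref{sec:border} fixes the notation, and (1) is proved in Section \ref{sec:quinary}. The upper bound in (2) is proved in Section \ref{sec:senary}, and the lower bound in Sections \ref{sec:vsp} and \ref{sec:quat}. We do not determine the typical ranks of cubics in seven or more variables. We leave as an open problem whether there are always at most two.

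\section{Border Rank and Polar Quadrics}\label{sec:border}

Let $\brk f$ be the least $r$ such that $f$ is a limit of forms of real rank at most $r$. This function is subadditive and its sublevel sets are closed. Since the forms of a given rank make up a semialgebraic set, the largest typical rank is the maximum of $\brk$. For linear forms $x,m$ we have
\begin{equation}\label{eq:tangent}
x^2m=\lim_{\epsilon\to0}\frac{(x+\epsilon m)^3-x^3}{3\epsilon},\qquad\text{hence}\qquad \brk(x^2m)\le2.
\end{equation}

We regard $f\in S^3V$ as a symmetric trilinear form on $V^*$, and write $f_z=f(z,\cdot,\cdot)$ for the polar quadric at $z\in V^*$. Suppose that $f(z,z',\cdot)=0$, and that $f(z,z,z)$ and $f(z',z',z')$ are nonzero. Rescale $z,z'$ so that both values are $1$, and put $s=f(z,z,\cdot)$, $t=f(z',z',\cdot)$ and $V_0=\ker z\cap\ker z'$. Then $V=\langle s,t\rangle\oplus V_0$ and
\begin{equation}\label{eq:normal}
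f=s^3+t^3+3sA+3tB+c,\qquad A,B\in S^2V_0,\quad c\in S^3V_0.
\end{equation}

\section{Quinary Cubics}\label{sec:quinary}

In this section $\dim V=5$.

\begin{prop}\label{prop:up5}
Every real quinary cubic satisfies $\brk f\le9$.
\end{prop}

\begin{proof}
We may assume that $f$ is smooth. The quintic $\det f_z$ has a real zero $z\neq0$. A nonzero $z'\in\ker f_z$ is independent of $z$, by smoothness. We may perturb $f$ inside the linear space defined by $f(z,z',\cdot)=0$, so we may assume that $f$ has the form \eqref{eq:normal} with $A,B$ general.

The cubic $\det(B-\lambda A)$ has a simple real root. Hence $V_0$ has a basis $x_1,x_2,x_3$ in which $A$ is diagonal and the matrix of $B$ has $b_{13}=b_{23}=0$. After another perturbation $b_{12}b_{13}b_{23}>0$. Then there is a real $w=\sum w_ix_i$ with $b_{ij}=w_iw_j$ for $i\ne j$. Choose $\gamma\in\R$ so that $c-\gamma w^3$ has no term $x_1x_2x_3$. We obtain
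$$f=s^3+(t^3+3tw^2+\gamma w^3)+\sum_{i=1}^3x_i^2m_i$$
with $m_i\in V$. The form in parentheses is a combination of the cubes $(t+\rho w)^3$, where $\rho$ runs over the two real roots of $\rho^2-\gamma\rho-1$. By \eqref{eq:tangent}, $\brk f\le1+2+6$.
\end{proof}

\subsection{Signature and Real Rank}
Fix a basis $\xi_0,\dots,\xi_4$ of $V^*$. Suppose that $f_{\xi_0}$ is nondegenerate, and let $(\ ,\ )$ be the inverse bilinear form on $V$. With all indices between $1$ and $4$, put $f_{ab}=f(\xi_a,\xi_b,\cdot)\in V$ and
$$R_{abcd}=(f_{ac},f_{bd})-(f_{ad},f_{bc}),\qquad T_{ai,bj}=\sum_{c<d}\varepsilon_{abcd}R_{cdij},$$
where $\varepsilon$ is the alternating symbol. This defines a symmetric $16\times16$ matrix $T=T_f$. It is built from Strassen's commutators \cite{St}, and is a reduced version of the matrix whose rank Ottaviani \cite{O} used to study sums of seven cubes. We use its signature.

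\begin{lemma}\label{lem:sign}
The matrix $T_f$ has at most $3(\brk f-5)$ positive eigenvalues.
\end{lemma}

\begin{proof}
Let $r=\brk f$. By continuity it suffices to prove the bound $3(r-5)$ for nearby forms $f=\sum_{k=1}^r\lambda_kx_k^3$ with $\lambda_k\ne0$ and $\xi_0(x_k)=1$. Equip the algebra $\R^r$ with the form $\langle u,v\rangle=\sum\lambda_ku_kv_k$. Evaluation at the $x_k$ embeds $(V^*,f_{\xi_0})$ isometrically in $\R^r$, and the orthogonal projection of the product $\xi_a\xi_b$ to $V^*$ is the vector dual to $f_{ab}$. Diagonalizing the form on the orthogonal complement, we get
$$\langle\xi_a\xi_c,\xi_b\xi_d\rangle=(f_{ac},f_{bd})+\sum_{k=1}^{r-5}\pm B^k_{ac}B^k_{bd}$$
with symmetric matrices $B^k$. The left side is symmetric in $c,d$. So $R$ is a sum of $r-5$ tensors of the form $\pm(B_{ac}B_{bd}-B_{ad}B_{bc})$.

Such a tensor contributes $\pm\sum\varepsilon_{abcd}(MB)_{ac}(MB)_{bd}$ to the quadratic form $\sum T_{ai,bj}M_{ai}M_{bj}$. This is a multiple of the Pfaffian of the skew part of $MB$, and the Pfaffian of a $4\times4$ skew matrix has signature $(3,3)$.
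\end{proof}

\begin{prop}\label{prop:low5}
The following cubic satisfies $\brk f\ge9$:
$$f=x_0^3+3x_0(x_1^2+x_2^2-x_3^2-x_4^2)+3x_4(x_1^2-x_2^2)+6x_1x_2x_3.$$
\end{prop}

\begin{proof}
Take the $\xi_i$ dual to the $x_i$. Then $(\ ,\ )=\operatorname{diag}(1,1,1,-1,-1)$, and
\begin{gather*}
f_{11}=x_0+x_4,\quad f_{22}=x_0-x_4,\quad f_{33}=f_{44}=-x_0,\\
f_{12}=x_3,\quad f_{13}=-f_{24}=x_2,\quad f_{14}=f_{23}=x_1,\quad f_{34}=0.
\end{gather*}
Up to the symmetries $R_{abcd}=-R_{bacd}=R_{cdab}$, the nonzero entries of $R$ are
$$R_{1212}=3,\qquad R_{3434}=R_{1342}=R_{1423}=1,\qquad R_{1313}=R_{1414}=R_{2323}=R_{2424}=R_{1234}=-2.$$
So $T$ is block diagonal. Its blocks on the index sets $(11,22,33,44)$, $(12,21,34,43)$, $(13,31,42,24)$ and $(14,41,23,32)$ are
$$
\left(\begin{smallmatrix}0&-2&1&1\\-2&0&1&1\\1&1&0&-2\\1&1&-2&0\end{smallmatrix}\right),\quad
\left(\begin{smallmatrix}0&2&2&-2\\2&0&-2&2\\2&-2&0&2\\-2&2&2&0\end{smallmatrix}\right),\quad
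\left(\begin{smallmatrix}0&-1&2&1\\-1&0&3&2\\2&3&0&-1\\1&2&-1&0\end{smallmatrix}\right),\quad
-\left(\begin{smallmatrix}0&1&1&2\\1&0&2&3\\1&2&0&1\\2&3&1&0\end{smallmatrix}\right).
$$
The first two have eigenvalues $2,2,0,-4$ and $2,2,2,-6$. In the last two the leading minors of sizes $2,3,4$ are $-1,-12,-12$ and $-1,-4,-12$, so both have signature $(3,1)$. Thus $T$ has $11$ positive eigenvalues, and Lemma \ref{lem:sign} applies.
\end{proof}

Propositions \ref{prop:up5} and \ref{prop:low5} prove (1) of Theorem \ref{main}.

\section{Senary Cubics}\label{sec:senary}

In this section $\dim V=6$, and we prove the following bound.

\begin{prop}\label{prop:up6}
Every real senary cubic satisfies $\brk f\le11$.
\end{prop}

For independent $z,z',y,y'\in V^*$, let $\cL$ be the space of cubics such that
\begin{equation}\label{eq:flag}
f(z,z',\cdot)=f(z,y,\cdot)=f(z',y',\cdot)=0.
\end{equation}
These are $16$ conditions, so $\dim\cL=40$. For $f\in\cL$ we have $\det(\sigma f_z+\tau f_{z'})=\sigma^2\tau^2\rho(\sigma,\tau)$ with $\rho$ quadratic. Let $\Delta$ be the discriminant of $\rho$.

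\begin{lemma}\label{lem:pencil}
Outside a semialgebraic subset of $\cL$ of dimension at most $38$, the inequality $\Delta\ge0$ implies $\brk f\le11$.
\end{lemma}

\begin{proof}
Suppose first that $\Delta>0$. After a perturbation in $\cL$, the cubic has the form \eqref{eq:normal} and $\rho(1,0)\rho(0,1)\ne0$. The pencil then has four singular members, all real, whose kernels span $V^*$. So it is diagonalizable over $\R$, and the same holds for its direct summand $(A,B)$. Choose a basis $x_1,\dots,x_4$ of $V_0$ in which $A$ and $B$ are diagonal. We may assume that the four coefficients $c_{ijk}$ of the squarefree monomials of $c$ are nonzero. Put $w=\sum x_l/c_{ijk}$, where $\{i,j,k,l\}=\{1,2,3,4\}$. For a suitable $\gamma\in\R$ the form $c-\gamma w^3$ has no squarefree monomial. Hence
$$f=s^3+t^3+\gamma w^3+\sum_{i=1}^4x_i^2m_i,$$
and $\brk f\le11$.

Now let $\Delta=0$. Suppose that $f_z$ is nondegenerate on $\langle z,y'\rangle$ and $f_{z'}$ is nondegenerate on $\langle z',y\rangle$. Then the pencil is the direct sum of these two blocks and a $2\times2$ pencil, whose entries can be varied freely within $\cL$. A real symmetric $2\times2$ pencil with zero discriminant is a limit of pencils with positive discriminant, so again $\brk f\le11$.

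In the remaining case $f$ lies on one of two irreducible quadric hypersurfaces of $\cL$, and it suffices to see that $\Delta$ vanishes identically on neither. Take a basis in which $s,t,x_1,x_2$ are dual to $z,z',y,y'$. The cubic
$$s^3+t^3+3s(2x_2x_3+x_4^2)+3t(x_1^2+x_3^2+x_4^2)$$
lies on the first hypersurface and has $\rho=-\sigma(\sigma+\tau)$. The second hypersurface is symmetric.
\end{proof}

\subsection{Topology and Real Rank}
Fix a scalar product on $V^*$ and a hyperplane in $V^*$. Let $M$ be the compact $17$-dimensional manifold of quadruples of lines $([z],[z'],[y],[y'])$ with $z$ in the hyperplane, $y\perp z'$ and $y'\perp z$. Let $M_f\subset M$ be defined by \eqref{eq:flag}.

\begin{lemma}\label{lem:sw}
For every $f$, the set $M_f$ is nonempty and the line bundle $\R y\otimes\R y'$ is nontrivial on it.
\end{lemma}

\begin{proof}
Let $h,h',k,k'\in H^1(M,\mathbb Z/2)$ be the classes of the four tautological line bundles. The set $M_f$ is the zero set of the section given by $f(z,z',\cdot)$, by the restriction of $f(z,y,\cdot)$ to $z'^\perp$, and by the restriction of $f(z',y',\cdot)$ to $z^\perp$. The bundle in question has rank $16$ and top Stiefel--Whitney class $(h+h')^6ee'$, where
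$$e=\sum_{i=0}^5h'^i(h+k)^{5-i},\qquad e'=\sum_{i=0}^5h^i(h'+k')^{5-i}.$$
This class is supported on $M_f$. So if the lemma failed, its product with $k+k'$ would vanish.

Integration over $[y]\in\PP(z'^\perp)$ sends $k^4,k^5,k^6$ to $1,h',0$. Hence it sends $e$ to $h$ and $ke$ to $hh'$. In the same way $e'$ and $k'e'$ go to $h'$ and $hh'$. Therefore
$$\int_M(k+k')(h+h')^6ee'=\int_{\R\PP^4\times\R\PP^5}(h+h')^6(hh'^2+h^2h')=\binom63+\binom62=35,$$
which is odd.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:up6}]
We may take $f$ general in the $56$-dimensional space of cubics. We claim that $z,z',y,y'$ are independent at every point of $M_f$. Since $f$ is smooth, $z,z'$ are independent and $y,y'\notin\langle z,z'\rangle$. If $y'\in\langle z,z',y\rangle$, then some $y''=y'-\alpha z$ lies in the kernels of both $f_z$ and $f_{z'}$. The triple $z,z',y''$ depends on $15$ parameters and imposes $16$ conditions on $f$, which proves the claim. Since $17+38<56$, we may also assume that $f$ avoids the exceptional sets of Lemma \ref{lem:pencil} for all points of $M$. It remains to find a point of $M_f$ with $\Delta\ge0$.

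Suppose that $\Delta<0$ everywhere on $M_f$. Let $v\in V^*\otimes\C$ span the kernel of $\sigma f_z+f_{z'}$, where $\sigma$ is the root of $\rho(\sigma,1)$ in the upper half plane. The kernels of distinct members of a regular pencil are independent, so
$$z\wedge z'\wedge y\wedge y'\wedge\operatorname{Re}v\wedge\operatorname{Im}v\ne0.$$
The sign of this determinant does not depend on the choice of $v$. It is also unchanged when $z$ or $z'$ is negated, because $v$ is then replaced by $\bar v$. So it orients $\R y\otimes\R y'$ on $M_f$, contradicting Lemma \ref{lem:sw}.
\end{proof}

\section{Varieties of Sums of Ten Cubes}\label{sec:vsp}

In this section we work over $\C$. We recall the cubics of Iliev and Ranestad, whose decompositions are described in \cite{IR}, building on \cite{BD}. We need to know that the same description covers all limits of decompositions of nearby cubics. We deduce this from the following result, in which $VSP(f,10)$ is the closure in the Hilbert scheme of the set of decompositions of $f$ with ten terms.

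\begin{theorem}[{\cite{IR}, \cite[Corollary 1.4]{RV}}]\label{thm:IR}
For a general complex senary cubic $f$, the variety $VSP(f,10)$ is irreducible of dimension $4$.
\end{theorem}

Let $E=\C^6$, and identify $\wedge^4E^*=\wedge^2E$ and $\wedge^4E=\wedge^2E^*$. For $p$ in $\wedge^2E^*$ or $\wedge^2E$ put $p^\#=p\wedge p$. Up to nonzero constants,
\begin{equation}\label{eq:adj}
(p^\#)^\#=\Pf(p)\,p,\qquad p^\#\circ p=\Pf(p)\operatorname{id}.
\end{equation}
Let $L\subset\wedge^2E^*$ be a general subspace of dimension $6$, and let $N=L^\perp\subset\wedge^2E$. The surface $S=\PP(N)\cap G(2,E)$ consists of the planes that are isotropic for all $p\in L$. Dimension counts show that $L$ contains no form of rank $2$, that $S$ contains no line, and that $\dim(N\cap\wedge^2W)\le2$ for every $4$-dimensional $W\subset E$.

The Grassmannian $G(2,6)$ is arithmetically Gorenstein with $h$-vector $(1,6,6,1)$. So the $15$ coordinates of $p^\#$, as quadrics on $L$, are independent and generate the apolar ideal of a cubic $f_L\in S^3L$. The $11$-dimensional spaces of quadrics apolar to $f_L$ are the annihilators $I_\Lambda$ of the $4$-dimensional subspaces $\Lambda\subset\wedge^2E$. The space $I_\Lambda$ defines the scheme
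$$Z_\Lambda=\{p\in\PP(L)\mid p^\#\in\Lambda\}.$$

Suppose that $\Lambda\subset\wedge^2W$ with $\dim W=4$, and identify $\wedge^2W^*=\wedge^2W$. By \eqref{eq:adj}, $\Pf(p)$ vanishes on the scheme $Z_\Lambda$. Hence, on this scheme,
\begin{equation}\label{eq:kernel}
p\text{ has constant rank }4,\qquad\ker p\subset W,\qquad p|_W\in\wedge^2\ker p=\langle p^\#\rangle\subset\Lambda.
\end{equation}

We call $\Lambda$ \emph{special} if $\Lambda=L|_W$ for some $W$. Equivalently, $\Lambda\subset\wedge^2W$ and the orthogonal complement $\Xi$ of $\Lambda$ in $\wedge^2W$ lies in $N$. The special subspaces form a closed set. For each of them $\PP(\Xi)$ is a secant or tangent line of $S$, and $Q=\PP(\Lambda)\cap G(2,W)$ is an irreducible quadric surface. Every pair of distinct points $U_1,U_2\in S$ arises in this way. Then $Q=\PP(U_1)\times\PP(U_2)$, and $Z_\Lambda$ consists of the forms in $L$ whose kernel meets both $U_1$ and $U_2$.

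\begin{lemma}\label{lem:special}
The special $\Lambda$ with $Z_\Lambda$ infinite form a set of dimension at most $2$. If $\Lambda$ is special and $Z=Z_\Lambda$ is finite, then:
\begin{enumerate}
\item $Z$ has length $10$ and spans $\PP(L)$;
\item the image of $Z$ under $p\mapsto p^\#$ lies on only one quadric of $\PP(\Lambda)$;
\item $Z$ is apolar to $f_L$, and $I_Z(2)=I_\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be the tautological bundle of rank $2$ on $Q$. Then $K=K^*(-1)$, and $H^0(K)=0$ because the planes of $Q$ have no common vector. The space $P=\{p\in\wedge^2E^*\mid p|_W\in\Lambda\}$ has dimension $13$ and contains $L$. Splitting $E=W\oplus\C^2$, we find
$$\cE:=(P\otimes\cO_Q)/\wedge^2(E/K)^*\ \cong\ (\Lambda\otimes\cO_Q)/\cO_Q(-1)\ \oplus\ K^*\oplus K^*.$$
This bundle has rank $7$, determinant $\cO_Q(3)$ and $c_2=10$. Since $H^1(\cO_Q(j))=0$ for all $j$, we have $H^0(\cE(-1))=H^0(\cE^*)=0$.

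Let $D\subset Q$ be the degeneracy scheme of $L\otimes\cO_Q\to\cE$. The corank is at most $1$, since a pencil of skew forms with a common kernel of dimension $2$ contains a form of rank $2$. Together with \eqref{eq:kernel}, this shows that $p\mapsto p^\#$ is an isomorphism $Z_\Lambda\to D$.

Fix $W$ and $\Lambda$, and let $L$ vary in the $42$-dimensional Grassmannian $G(6,P)$. The pairs consisting of $L$ and a point of $D$ form an irreducible variety of dimension $42$. It maps onto $G(6,P)$, because $c_2(\cE)\ne0$. So $D$ is infinite only in codimension at least $2$. The pairs $(W,\Lambda)$ depend on $16$ parameters and $\dim G(6,15)=54$. As $16+40-54=2$, the first assertion follows.

If $D$ is finite, its length is $c_2(\cE)=10$. The Hilbert--Burch resolution and its dual read
\begin{gather*}
0\to L\otimes\cO_Q\to\cE\to\mathcal I_D(3)\to0,\\
0\to\cO_Q(-3)\to\cE^*\to L^*\otimes\cO_Q\to\cO_Z(1)\to0,
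\end{gather*}
where $\cO_Z(1)$ comes from $\PP(L)$. The first gives $H^0(\mathcal I_D(2))=0$, and the second shows that $L^*\to H^0(\cO_Z(1))$ is injective. This proves (1) and (2).

For (3) we argue as in Gale duality \cite{EP}. After a twist by $\cO_Q(1)$, the second sequence identifies $\cO_Z(3)$ with $\omega_Z$. It also shows that the trace $H^0(\cO_Z(3))\to H^2(\omega_Q)=\C$ kills the image of $L^*\otimes\Lambda^*$. So the trace defines a cubic in $S^3L$ that is apolar to $Z$ and to the $15$ quadrics. It is nonzero: otherwise the linear and the quadratic forms, each of dimension at least $6$ on $Z$, would be orthogonal under a perfect pairing of $10$-dimensional spaces. Hence this cubic is $f_L$, up to a scalar. Therefore $I_Z(2)$ lies in the span of the $15$ quadrics. It equals $I_\Lambda$, since $D$ spans $\PP(\Lambda)$ by (2).
\end{proof}

Let $\cG\subset S^3L\times G(11,S^2L^*)$ be the closure of the set of pairs $(f,I_Z(2))$, where $Z$ consists of ten general points and $f$ is a combination of their cubes. This variety is irreducible of dimension $60$. Since a general $Z$ is cut out by quadrics, Theorem \ref{thm:IR} shows that the general fiber of $\cG\to S^3L$ is irreducible of dimension $4$.

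\begin{prop}\label{prop:limits}
If $(f_L,I_\Lambda)\in\cG$, then $\Lambda$ is special.
\end{prop}

\begin{proof}
Let $F$ be the fiber of $\cG$ over $f_L$. By semicontinuity, for every $\Lambda\in F$ the scheme $Z_\Lambda$ is infinite or has length at least $10$. By Lemma \ref{lem:special}, there is a special $\Lambda$ with $Q$ smooth and $Z_\Lambda$ finite. This $Z_\Lambda$ is smoothable, since it embeds in a smooth surface, and it imposes independent conditions on quadrics and is apolar to $f_L$. So $\Lambda\in F$.

Let $\Lambda_0\in F$ be any special subspace with $Z_{\Lambda_0}$ finite. We show that every nearby $\Lambda\in F$ is special. The schemes $Z_\Lambda$ have constant length $10$ near $\Lambda_0$, so they still span $\PP(L)$ and their images lie on at most one quadric of $\PP(\Lambda)$. By \eqref{eq:adj}, the quadrics $\lambda\mapsto\langle\nu,\lambda^\#\rangle$ with $\nu\in N$ vanish on these images. One of them has rank at least $3$ on $\Lambda_0$, because the rank $2$ form $\wedge^4W$ is not in $L$. Hence on $\Lambda$ they are all multiples of one irreducible quadric $q$.

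If $q(\lambda)=0$, then $\lambda^\#\in L$. If moreover $\lambda^\#\ne0$, then \eqref{eq:adj} puts $\lambda$ in the finite image of $Z_\Lambda$. So $\lambda^\#$ vanishes on the whole surface $q=0$, and $\lambda^\#=q(\lambda)\omega$ on $\Lambda$ for a fixed $\omega\neq0$. This $\omega$ is the exterior product of two points of the surface, so it spans $\wedge^4W'$ for some $W'$, and $\Lambda\subset\wedge^2W'$. Since $Z_\Lambda$ spans $\PP(L)$, \eqref{eq:kernel} gives $L|_{W'}\subset\Lambda$. Thus $\Lambda$ is special.

Let $F_1\subset F$ be the special locus and let $F_2$ be the closure of its complement. We have shown that $F_1$ contains a component of $F$ and that $\dim(F_1\cap F_2)\le2$. All components of $F$ have dimension at least $4$. Cut $\cG$ with three general hyperplanes of the Pl\"ucker space. By Bertini's theorem the result is irreducible, with irreducible general fiber over $S^3L$. By Zariski's connectedness theorem all its fibers are connected. If $F_2$ were nonempty, the fiber over $f_L$ would meet $F_1$ and $F_2$ but not $F_1\cap F_2$, a contradiction.
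\end{proof}

\section{Quaternionic Senary Cubics}\label{sec:quat}

In this section we find a real $L$ with $\brk f_L\ge11$. Let $\theta$ be the antilinear map of $E$ with $\theta e_j=(-1)^je_{7-j}$, so that $\theta^2=-1$. We represent a skew form $p$ by the matrix $H$ with $p(e_i,e_j)=(-1)^iH_{7-i,j}$. The matrices that occur are those with $H_{7-j,7-k}=(-1)^{j+k}H_{kj}$. The real structure induced by $\theta$ on $\wedge^2E^*$ is $H\mapsto H^*=\theta H\theta^{-1}$. Let $J$ be its $15$-dimensional space of real points, the Hermitian matrices of this shape.

Let $L\subset J$ be a real subspace of dimension $6$ containing a positive definite matrix. If a plane $U$ is isotropic for $L$, then $U$ and $\theta U$ are orthogonal with respect to that matrix, so $U\cap\theta U=0$. The forms whose kernel meets both $U$ and $\theta U$ are described by
$$\Gamma(L,U)=\{(H,u,w)\in\PP(L_\C)\times\PP(U)\times\PP(\bar U)\mid Hu=0,\ w^TH=0\}.$$
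Its real points are the fixed points of $(H,u,w)\mapsto(H^*,\bar w,\bar u)$. By isotropy, each of $Hu=0$ and $w^TH=0$ amounts to four equations, and $w^THu=0$ is common to both. So $\Gamma(L,U)$ is locally defined by seven equations on a manifold of dimension seven.

We call $(L,U)$ \emph{obstructed} if $\Gamma(L,U)$ is finite and has a nonreal point. By the count just made, this is an open condition on pairs with $U$ isotropic for $L$.

\begin{prop}\label{prop:obstructed}
There is a nonempty open set of $L$ such that $(L,U)$ is obstructed for every isotropic plane $U$.
\end{prop}

We start with a symmetric example, in which the condition fails only on two orbits of planes. We then perturb it.

\subsection{An Invariant Example}
Regard $E$ as the space of binary quintics, with its unitary $SU(2)$-action and orthonormal weight basis $e_1,\dots,e_6$. The symmetrized products of two spin matrices span an invariant subspace $L_0\subset J$. Its complexification consists of the matrices
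$$H=\begin{pmatrix}
d_1&\sqrt5a&\sqrt5b&0&0&0\\
\sqrt5a'&d_2&\sqrt2a&3b&0&0\\
\sqrt5b'&\sqrt2a'&d_3&0&3b&0\\
0&3b'&0&d_3&-\sqrt2a&\sqrt5b\\
0&0&3b'&-\sqrt2a'&d_2&-\sqrt5a\\
0&0&0&\sqrt5b'&-\sqrt5a'&d_1
\end{pmatrix},\qquad d_1-3d_2+2d_3=0.$$
The real ones have $a'=\bar a$, $b'=\bar b$ and $d_i\in\R$; they include the identity. We write $H_+$ and $H_-$ for the coefficients of $a$ and $a'$, and put $H_0=\operatorname{diag}(0,2,3,3,2,0)$.

\begin{lemma}\label{lem:planes}
Every isotropic plane of $L_0$ is $SU(2)$-equivalent to $\langle e_1,e_2\rangle$ or to $U_s=\langle e_1,e_3+se_2\rangle$ with $s\ge0$. For $s>0$ the pair $(L_0,U_s)$ is obstructed.
\end{lemma}

\begin{proof}
Take a basis $u=e_i+\cdots$, $v=e_j+\cdots$ of the plane with $i<j$, where the omitted terms have larger indices. Testing isotropy on matrices supported on one diagonal shows that the entry $H_{7-i,j}$ vanishes on $L_0$. So $(i,j)$ is $(1,2)$, $(1,3)$, $(4,6)$ or $(5,6)$. Rotating a zero of the Wronskian of the plane to the base point of this flag, we exclude $(1,2)$. In the last two cases the plane lies between $\langle e_6\rangle$ and $\langle e_4,e_5,e_6\rangle$. In the case $(1,3)$, a lower triangular element of $SL_2(\C)$ and a change of basis give $u_2=u_3=0$. The six equations of isotropy then give, in turn, $v_4=0$, $v_5=0$, $u_4=v_6=0$, $u_5=0$ and $u_6=0$.

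So the plane is $SL_2(\C)$-equivalent to one between $\langle e_1\rangle$ and $\langle e_1,e_2,e_3\rangle$. The upper triangular group preserves this family, so the equivalence can be realized in $SU(2)$. The diagonal circle makes $s\ge0$.

Let $s>0$ and $(H,u,w)\in\Gamma(L_0,U_s)$. We have $b'=0$: this follows from the fifth row if $u_3\neq0$, and from the first column if $u=e_1$. Likewise $b=0$. If $a=a'=0$, the only solution is $(H_0,e_1,e_1)$. If $aa'\ne0$, the third row and column give $d_3=-\sqrt2sa=-\sqrt2sa'$. Normalize $a=a'=1$. The determinant of the upper left $3\times3$ block is then a polynomial of degree $2$ in $d_2$, so there are finitely many solutions. If $a'=0$ and $a=1$, there is exactly one solution, with $u=e_1$, $d_1=0$ and $d_3=-\sqrt2s$. It is not real, and its conjugate accounts for the remaining case.
\end{proof}

\subsection{Perturbation and Real Rank}
We need a local lemma.

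\begin{lemma}\label{lem:nine}
Let $G_\eta$ and $G'_\eta$ be holomorphic on a bidisc around $0\in\C^2$. Suppose that, along a sequence $\eta\to0^+$, they converge uniformly to $G=g_0+g_1z+g_2w+\cdots$ and to $\overline{G(\bar w,\bar z)}$. If all solutions near $0$ of
$$z^3+\eta G_\eta=w^3+\eta G'_\eta=0$$
satisfy $w=\bar z$, then $g_0=g_1=g_2=0$.
\end{lemma}

\begin{proof}
There are nine solutions $(z_i,w_i)$, counted with multiplicity. Let $\phi$ be a polynomial with $\phi(0)=0$. Expanding the logarithmic residue formula on a fixed torus $|z|=|w|=r$ gives
$$\sum_i\phi(z_i,w_i)=-3\eta\Big([z^2w^0](G_\eta\,\partial_z\phi)+[z^0w^2](G'_\eta\,\partial_w\phi)\Big)+O(\eta^2),$$
where brackets denote Taylor coefficients. For $\phi=zw$ we get $\sum|z_i|^2=O(\eta^2)$, so all solutions are $O(\eta)$. Then $\phi=z^2$ gives $g_1=0$. The equations themselves show that $G_\eta(0)$ and $G'_\eta(0)$ are $O(\eta)$, so $g_0=0$.

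Now put $(z,w)=\sqrt\eta\,(Z,W)$ and divide by $\eta^{3/2}$. The system converges to $Z^3+g_2W=W^3+\bar g_2Z=0$, while all nine solutions tend to the origin. If $g_2\ne0$, the limit system has isolated solutions away from the origin, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:obstructed}]
By compactness of $G(2,E)$ it suffices to find one such $L$. Let $\delta\colon L_0\to J$ be a linear map, extended $\C$-linearly, and put $L_\epsilon=\{H+\epsilon\delta(H)\mid H\in L_0\}$. Suppose that, for a sequence $\epsilon\to0^+$, there are isotropic planes $U^\epsilon$ with $(L_\epsilon,U^\epsilon)$ not obstructed. We show that this is impossible for a suitable $\delta$.

By Lemma \ref{lem:planes}, after passing to a subsequence and applying a convergent sequence of rotations, $U^\epsilon$ tends to $U=\langle e_1,e_3\rangle$ or $U=\langle e_1,e_2\rangle$. In the limit $\delta$ is replaced by a rotate, which we still call $\delta$ in the two computations below. Write $U^\epsilon$ as the graph of $\eta X_\epsilon\colon U\to U^\perp$, where $\eta\to0^+$ is chosen so that $\epsilon/\eta+\|X_\epsilon\|=1$. We may assume that $(\epsilon/\eta,X_\epsilon)\to(\mu,X)\ne(0,0)$. Let $x,y$ be the images under $X$ of the two basis vectors of $U$. Adjusting the rotations, we may also assume that $x_2=0$ in the first case and $y_3=0$ in the second.

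Denote by $R_j$ and $C_j$ the entries of $Hu$ and $w^TH$, for $H\in(L_0)_\C$ and $u,w\in U$. The equations of $\Gamma(L_\epsilon,U^\epsilon)$ become
$$R_j+\eta\gamma_j+o(\eta)=0,\qquad\text{where}\quad\gamma=\mu\,\delta(H)u+HXu,$$
together with the conjugate perturbations of the $C_j$.

\smallskip
\emph{Case 1: $U=\langle e_1,e_3\rangle$.} Isotropy gives, for all $H$,
\begin{equation}\label{eq:iso1}
d_3x_4-\sqrt2ax_5+\sqrt5bx_6-\sqrt5b'y_4+\sqrt5a'y_5-d_1y_6=\mu\,\delta(H)_{63}.
\end{equation}
This determines all coordinates of $X$ except $y_2$ as linear functions of $\mu\delta$. Write $u=\alpha e_1+\beta e_3$ and $w=\alpha'e_1+\beta'e_3$. Then
$$R_1=d_1\alpha+\sqrt5b\beta,\quad R_2=\sqrt5a'\alpha+\sqrt2a\beta,\quad R_3=\sqrt5b'\alpha+d_3\beta,\quad R_5=3b'\beta,$$
and the $C_j$ are obtained by exchanging primed and unprimed letters. So $\Gamma(L_0,U)$ consists of $(H_0,e_1,e_1)$, one point with $u=w=e_3$, and the line
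$$\ell\colon\quad H=aH_++a'H_-,\qquad(\alpha,\beta)=(-\sqrt2a,\sqrt5a'),\qquad(\alpha',\beta')=(-\sqrt2a',\sqrt5a).$$
The real points of $\ell$ are those with $|a|=|a'|$.

Near $(H_0,e_1,e_1)$ set $\alpha=\alpha'=1$ and $d_3=3$. Eliminate $d_1,a',a,b',b$ with the equations $R_1,R_2,C_2,R_3,C_3$. After rescaling $\beta,\beta'$ by $\sqrt\eta$, the two remaining equations converge to
$$\tfrac9{\sqrt5}\beta^2=\kappa,\qquad\tfrac9{\sqrt5}\beta'^2=\bar\kappa,\qquad\text{where}\quad\kappa=\mu\,\delta(H_0)_{51}+2x_5.$$
If $\kappa\ne0$, two of the four solutions have $\beta'=-\bar\beta$. Then $\Gamma(L_\epsilon,U^\epsilon)$ has a nonreal point.

Along $\ell$ the unperturbed equations have Jacobian of rank $6$, and the combination
$$\sqrt2\,(a^3R_5-a'^3C_5)+3aa'(aR_3-a'C_3)$$
vanishes to second order. Solve six equations locally for the coordinates normal to $\ell$, and use this combination as the seventh. After division by $\eta$ it converges to the binary quintic
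$$q(a,a')=\varphi(a,a')-\overline{\varphi(\bar a',\bar a)},\qquad\varphi=\big(\sqrt2a^3\gamma_5+3a^2a'\gamma_3\big)\big|_\ell.$$
If $q\ne0$, then $\Gamma(L_\epsilon,U^\epsilon)$ is finite, and every root of $q$ is a limit of its points. We have $q=c_0a^5+c_1a^4a'+\cdots$, with
\begin{align*}
c_0&=2\sqrt5x_6-2\mu\,\delta(H_+)_{51},\\
c_1&=\sqrt2\,(2x_4-5y_6)+\mu\big(\sqrt{10}\,\delta(H_+)_{53}-3\sqrt2\,\delta(H_+)_{31}-2\,\delta(H_-)_{51}\big).
\end{align*}

If $\mu=0$, then $y_2\neq0$ and $q=3\sqrt{10}\,a^2a'^2(y_2a'-\bar y_2a)$. This has the nonreal root $a=0$, a contradiction. So $\mu>0$, and by homogeneity we may compute with $\mu=1$. Then $\kappa,c_0,c_1$ are linear functions of $\delta$. If all roots of $q$ are real, then $|c_1|\le5|c_0|$. Hence Case 1 is impossible provided that every rotate of $\delta$ satisfies
\begin{enumerate}
\item[(a)] $(c_0,c_1)\ne(0,0)$;
\item[(b)] $\kappa\ne0$ or $|c_1|>5|c_0|$.
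\end{enumerate}

\smallskip
\emph{Case 2: $U=\langle e_1,e_2\rangle$.} Isotropy gives, for all $H$,
\begin{equation}\label{eq:iso2}
b'(3x_3+\sqrt5y_4)-a'(\sqrt2x_4+\sqrt5y_5)+d_2x_5+d_1y_6-\sqrt5ax_6=-\mu\,\delta(H)_{62}.
\end{equation}
With $u=\alpha e_1+\beta e_2$ and $w=\alpha'e_1+\beta'e_2$ we have
$$R_1=d_1\alpha+\sqrt5a\beta,\quad R_2=\sqrt5a'\alpha+d_2\beta,\quad R_3=\sqrt5b'\alpha+\sqrt2a'\beta,\quad R_4=3b'\beta.$$
So $\Gamma(L_0,U)$ consists of $(H_0,e_1,e_1)$ and one point with $u=w=e_2$. Hence $\Gamma(L_\epsilon,U^\epsilon)$ is finite, and by assumption all its points are real.

Near $(H_0,e_1,e_1)$ set $\alpha=\alpha'=1$ and $d_2=2$, and eliminate five variables as before. For $\eta=0$ this gives $H=H_0-\frac2{\sqrt5}(\beta H_-+\beta'H_+)$, up to terms of order two. Moreover
$$R_4-\tfrac3{\sqrt5}\beta R_3+\tfrac{3\sqrt2}5\beta^2R_2=\tfrac{6\sqrt2}5\beta^3.$$
So Lemma \ref{lem:nine} applies in the variables $\beta,\beta'$, with $G$ a multiple of $\gamma_4-\frac3{\sqrt5}\beta\gamma_3+\frac{3\sqrt2}5\beta^2\gamma_2$. It gives
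\begin{equation}\label{eq:three}
\begin{aligned}
3x_4+\mu\,\delta(H_0)_{41}&=0,\\
3\sqrt5y_4-9x_3+\mu\big(\sqrt5\,\delta(H_0)_{42}-3\,\delta(H_0)_{31}-2\,\delta(H_-)_{41}\big)&=0,\\
\sqrt2x_5-\mu\,\delta(H_+)_{41}&=0.
\end{aligned}
\end{equation}
Together, \eqref{eq:iso2} and \eqref{eq:three} are nine complex linear equations in the seven remaining coordinates of $X$. For $\mu=0$ they force $X=0$. Hence Case 2 is impossible provided that every rotate of $\delta$ satisfies
\begin{enumerate}
\item[(c)] the nine equations have no solution with $\mu=1$.
\end{enumerate}

\smallskip
\emph{Choice of $\delta$.} First take $\delta(H)=\operatorname{tr}(H)\,Y$ with $Y\in J$. Since $\operatorname{tr}H=(8d_1+10d_3)/3$, equation \eqref{eq:iso1} with $\mu=1$ gives $x_4=\frac{10}3Y_{63}$, $y_6=-\frac83Y_{63}$ and $x_5=x_6=0$. Therefore
$$\kappa=10\,Y_{51},\qquad c_0=0,\qquad c_1=20\sqrt2\,Y_{63}.$$
The subspace $Y_{51}=Y_{63}=0$ has real codimension $4$ in $J$, and $\dim SU(2)=3$. So for general $Y$, condition (b) holds for all rotates of this $\delta$. By compactness of $SU(2)$, the same is true on an open set of maps $\delta$.

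The entries $\delta(H_+)_{51}$ and $\delta(H_+)_{53}$ can be varied freely, so (a) fails on a subspace of real codimension $4$. The linear forms $\delta(\cdot)_{62}$ and $\delta(\cdot)_{41}$ on $(L_0)_\C$ can also be varied freely. So the constant terms of the nine equations are arbitrary, and (c) fails on a subspace of real codimension $2(9-7)=4$. The rotates of these two subspaces are nowhere dense. Hence some $\delta$ in our open set has all its rotates satisfying (a), (b) and (c), and $L=L_\epsilon$ works for small $\epsilon>0$.
\end{proof}

\begin{prop}\label{prop:low6}
There is a real senary cubic with $\brk f\ge11$.
\end{prop}

\begin{proof}
The open set of Proposition \ref{prop:obstructed} is Zariski dense in $G(6,\wedge^2E^*)$. So it contains an $L$ whose complexification is general in the sense of Section \ref{sec:vsp}. The apolar ideal of $f_L$ is real, so we may take $f_L\in S^3L$ real.

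Suppose that $\brk f_L\le10$. Then $f_L$ is a limit of combinations of the cubes of sets $Z_t$ of ten general real points. Along a subsequence, $I_{Z_t}(2)$ converges to a real space $I_\Lambda$, and $Z_t$ converges to a scheme $Z_0\subset Z_\Lambda$ of length $10$ supported at real points. By Proposition \ref{prop:limits}, $\Lambda$ is special. The corresponding line $\PP(\Xi)$ is real, while no isotropic plane is fixed by $\theta$. So this line meets $S$ in two points $U$ and $\theta U$, and the points of $Z_\Lambda$ are those of $\Gamma(L,U)$. Since $(L,U)$ is obstructed, $Z_\Lambda$ is finite and has a nonreal point. By Lemma \ref{lem:special} it has length $10$, so it equals $Z_0$. This is a contradiction.
\end{proof}

Propositions \ref{prop:up6} and \ref{prop:low6} prove (2) of Theorem \ref{main}.

\end{document}
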